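\documentclass[10pt,a4paper,leqno]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A maximum principle proof of the smooth convergence of complete
graphical mean curvature flows to the enveloping cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete graph that moves by mean curvature over bounded domains
$\Omega_t$ approaches the cylinder $\partial\Omega_t\times\R$ at large
heights. Maurer showed that, if the initial graph has bounded curvature,
then the approach is smooth and the curvature stays bounded for as long as
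$\partial\Omega_t$ is smooth. We give a short proof of this theorem. One
application of the maximum principle on a compact set replaces the
pseudolocality theorem, the iteration in time, and the theory of normal
graphs.
\end{abstract}

\section{Introduction}

A family of hypersurfaces flows by mean curvature if each of its points
moves with the mean curvature vector. For graphs $M_t=\graph u(\cdot,t)$
in $\R^{n+1}$ this amounts to the equation
\begin{equation}\label{eq mcf}
\partial_t u=\Big(\delta^{ij}-\frac{u^i u^j}{1+|Du|^2}\Big)u_{ij}\,.
\end{equation}
Ecker and Huisken \cite{EH} established interior estimates for
\eqref{eq mcf} and solved it for entire graphs. S\'aez and Schn\"urer
\cite{SS} solved it over moving domains $\Omega_t\subset\R^n$, with $u$
diverging at $\partial\Omega_t$; see also \cite{Mau1}. The divergence alone
forces the high part of $M_t$ to lie close to the enveloping cylinder
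$\partial\Omega_t\times\R$. It does not keep $M_t$ from folding into many
sheets there, as an example of Maurer \cite{Mau} shows. His main result,
\cite[Theorem~4]{Mau}, is that $M_t$ is smoothly asymptotic to the cylinder
until $\partial\Omega_t$ becomes singular, provided that $M_0$ has bounded
curvature.

The purpose of this note is to give a simpler proof of that result. The
proof in \cite{Mau} alternates between two steps on short time intervals.
A curvature bound yields a normal graph representation over the cylinder
and then local graph representations of a controlled size. The
pseudolocality theorem of Chen and Yin \cite{CY} turns these into a new
curvature bound. Pseudolocality rests on Huisken's monotonicity formula and
a blow-up argument, and so do its variants in \cite{INS,Lah}, by way of
White's regularity theorem \cite{Whi}.

We use none of this. Let $\nu$ be the upward normal of $M_t$ and $d$ the
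distance to the cylinder. We show that a function of the form
\[
\langle\nu,e_{n+1}\rangle
+\psi\,\big(\langle\nu,Dd\rangle-\tfrac12-Kd^2\big),
\]
where $\psi$ is a cut-off function in the height, stays positive on the
whole time interval. Hence $\langle\nu,Dd\rangle\ge\frac14$ at large
heights. So $M_t$ is also a graph when seen from the side, and the
classical interior estimates for graphs finish the proof.

Several ingredients have been used before. The evolution equation of
$\langle\nu,e_{n+1}\rangle$ underlies the gradient estimates of \cite{EH}.
Localization by the height is the method of \cite{SS}, and cut-off
functions that involve the height appear in \cite{Kor}. Tsai and Wang
\cite[Section~6]{TW} combine an angle with a multiple of a squared distance
to keep a compact flow $C^1$-close to a minimal submanifold. What we add is
a way to localize such a quantity. The term $\langle\nu,e_{n+1}\rangle>0$
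supplies the boundary values, and the symmetry of the second fundamental
form controls the error caused by the cut-off.

Section~\ref{sec setting} fixes the setting and the notation.
Section~\ref{sec main} contains the theorem and its proof. Two routine
facts, about the initial time and about the domain, are checked in the
appendix.

\section{Recapitulation of the setting}\label{sec setting}

We use the notion of solution from \cite{Mau}, which goes back to
\cite{SS,Mau1}.

\begin{enumerate}
\item \textbf{Solutions:} Let
$\overline u\colon\R^n\times[0,\infty)\to[-\infty,\infty]$ be continuous,
$\Omega\coloneqq\{|\overline u|<\infty\}$, and
$u\coloneqq\overline u|_\Omega$. The pair $(u,\Omega)$ is a \emph{mean
curvature flow without singularities} if $u$ is a smooth solution of
\eqref{eq mcf} for $t>0$. We write $\Omega_t$ for the time slices of
$\Omega$. The graphs $M_t\coloneqq\graph u(\cdot,t)$ are closed subsets of
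$\R^{n+1}$. We say that $M_0$ has \emph{bounded curvature} if $u(\cdot,0)$
is $C^2$ and the second fundamental form of $M_0$ is bounded.

\item \textbf{Ends:} From now on we consider only times $0\le t\le T$, and
we assume that $(\partial\Omega_t)_{0\le t\le T}$ is a smooth family of
closed embedded hypersurfaces of $\R^n$. Follow a connected component
$\Gamma_t$ of $\partial\Omega_t$ and one of its two sides through time. Let
$d(\cdot,t)$ be the signed distance to $\Gamma_t$, positive on that side,
and let
\[
U_\delta\coloneqq\{(x,t)\in\R^n\times[0,T]:0<d(x,t)\le\delta\}.
\]
Fix $\delta_0>0$ so small that $\{|d|\le\delta_0\}$ lies in a tubular
neighborhood which meets no other boundary component. In particular, $d$ is
smooth there. By Lemma~\ref{lem domain}, the collar $U_{\delta_0}$ is
either contained in $\Omega$ or disjoint from it. In the first case we call
the part of the flow over $U_{\delta_0}$ an \emph{end} at $\Gamma_t$. There
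are finitely many ends, one or two at each $\Gamma_t$. The set $\{d=0\}$ is
compact and connected, and $\overline u$ is continuous. So on an end either
$u\to+\infty$ or $u\to-\infty$, uniformly as $d\to0$. We call the end
\emph{upward} or \emph{downward} accordingly.

\item \textbf{Geometric quantities:} Let $y\coloneqq x^{n+1}$, let
$\nu\coloneqq(-Du,1)/\sqrt{1+|Du|^2}$, and let
$A(\xi,\eta)\coloneqq\langle\nabla_\xi\nu,\eta\rangle$ be the second
fundamental form. Here $\nabla$ is the derivative along $M_t$, while $D$ is
the Euclidean derivative. On an end we regard $d(\cdot,t)$ as a function on
$\R^{n+1}$ that does not depend on $y$, and we put
\[
\theta\coloneqq\langle\nu,e_{n+1}\rangle\in(0,1],\qquad
w\coloneqq\langle\nu,Dd\rangle\in[-1,1].
\]
From $\nabla y=e_{n+1}-\theta\nu$ and $\nabla d=Dd-w\nu$ we get
\begin{equation}\label{eq angles}
|\nabla d|^2=1-w^2,\qquad\langle\nabla y,\nabla d\rangle=-\theta w,
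\end{equation}
and, for tangent vectors $\xi$,
\begin{equation}\label{eq gradients}
\nabla_\xi\theta=A(\xi,\nabla y),\qquad
\nabla_\xi w=A(\xi,\nabla d)+D^2d(\xi,\nu).
\end{equation}

\item \textbf{Evolution equations:} Let
$L\coloneqq\frac{\mathrm d}{\mathrm dt}-\Delta$ be the heat operator of the
flow, with the time derivative taken along the normal motion. For $t>0$ and
any smooth function $\varphi$ of $(x,y,t)$ we have the standard identities
(see \cite{EH})
\begin{equation}\label{eq evolution}
L\nu=|A|^2\nu,\qquad
L\varphi=\partial_t\varphi-\tr_{TM_t}D^2\varphi .
\end{equation}
\end{enumerate}

\section{Asymptotics and curvature bounds for complete graphs}
\label{sec main}

\subsection{Smooth convergence to the cylinder}

We need the interior estimates for a flow that is already known to be a
graph.

\begin{thm}\label{thm interior}
Let $f$ be continuous on $\overline B_\rho\times[0,\tau]$ and a smooth
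solution of \eqref{eq mcf} on $B_\rho\times(0,\tau]$, where
$B_\rho\subset\R^n$. Suppose $|f|\le\Lambda$.
\begin{enumerate}
\item[(i)] For $k\ge1$ and $0<\tau'\le\tau$ we have
$|D^kf|\le C(n,k,\rho,\tau',\Lambda)$ on $B_{\rho/2}\times[\tau',\tau]$.
\item[(ii)] If also $\|f(\cdot,0)\|_{C^2}\le\Lambda$, then $|D^2f|\le C$
and $|Df(\cdot,t)-Df(\cdot,0)|\le C\sqrt t$ on $B_{\rho/2}\times[0,\tau]$,
where $C=C(n,\rho,\Lambda)$.
\end{enumerate}
\end{thm}

Part (i) is the interior gradient estimate (\cite{ES},
\cite[Theorem~1]{CM}) followed by the curvature estimates of
\cite[Section~3]{EH}. Part (ii) follows from (i) by scaling; see
Appendix~\ref{sec initial}. Applied to $u$ with $u(\cdot,0)\in C^2$, it
shows that $Du$ is continuous and $|A|$ is locally bounded on all of
$\Omega$, including $t=0$.

\begin{thm}\label{thm main}
Let $(u,\Omega)$ be a mean curvature flow without singularities for which
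$(\partial\Omega_t)_{0\le t\le T}$ is a smooth family of closed
hypersurfaces and $M_0$ has bounded curvature.
\begin{enumerate}
\item[(a)] For $0<t\le T$, every upward end at $\Gamma_t$, translated by
$-h\,e_{n+1}$, converges in $C^\infty_{\mathrm{loc}}$ as a single sheet to
$\Gamma_t\times\R$ as $h\to\infty$. The same holds for downward ends as
$h\to-\infty$.
\item[(b)] Over every bounded subset of $\R^n$, the curvature of $M_t$ is
bounded uniformly in $0\le t\le T$.
\end{enumerate}
In particular, if $\Omega_0$ is bounded and $u\to+\infty$ at the boundary,
then $M_t-h\,e_{n+1}\to\partial\Omega_t\times\R$ in
$C^\infty_{\mathrm{loc}}$ as $h\to\infty$ for $0<t\le T$, and
$\sup_{0\le t\le T}\sup_{M_t}|A|<\infty$.
\end{thm}

\begin{rem*}
The last sentence is \cite[Theorem~4]{Mau}. The boundedness of $\Omega_0$
and the sign of the divergence are not repeated in the statement there, but
they belong to its setting; see the introduction and Appendix~A.3 of
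\cite{Mau}. Parts (a) and (b) hold without these conventions. We do not use
the hypothesis of \cite{Mau} that $\partial\Omega_t$ moves by mean
curvature.
\end{rem*}

The substance of the theorem is the following estimate, which we prove in
Section~\ref{sec transversal}.

\begin{prop}\label{prop transversal}
Under the hypotheses of Theorem~\ref{thm main}, for every upward end there
is $\delta_1\in(0,\delta_0]$ such that $w\ge\frac14$ on $U_{\delta_1}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We write each end as a graph over vertical hyperplanes and apply
Theorem~\ref{thm interior}. Since $-u$ is also a solution, it suffices to
consider an upward end.

Let $t_0\in[0,T]$ and $x_0\in\Gamma_{t_0}$. Choose Euclidean coordinates
$x=(x^1,\hat x)$ on $\R^n$ with $x_0=0$ and $Dd(x_0,t_0)=e_1$. There are a
box $Q=\{|x^1|\le\sigma,\ |\hat x|\le\rho\}$ and a compact interval $I$,
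which is a neighborhood of $t_0$ in $[0,T]$, such that on $Q\times I$
\[
|d|\le\delta_1,\qquad|Dd-e_1|\le\tfrac18,\qquad
\{d>0\}=\{x^1>\gamma(\hat x,t)\},
\]
with a smooth function $\gamma$ satisfying $|\gamma|<\sigma$.
Proposition~\ref{prop transversal} gives $\langle\nu,e_1\rangle\ge\frac18$
where $x^1>\gamma$. So $u$ decreases strictly from $+\infty$ as $x^1$ runs
through $(\gamma,\sigma]$. For $y>a\coloneqq\max u(\sigma,\cdot,\cdot)$,
the equation $u(x^1,\hat x,t)=y$ therefore has exactly one solution
\[
x^1=f(\hat x,y,t)\in(\gamma(\hat x,t),\sigma).
\]
By the implicit function theorem, $f$ is continuous, smooth for $t>0$, and
$C^2$ in $(\hat x,y)$ for $t=0$. Its graph is a piece of $M_t$, so $f$
solves \eqref{eq mcf} in the variables $(\hat x,y)$, and
\begin{equation}\label{eq f}
|f|\le\sigma,\qquad\sqrt{1+|Df|^2}\le8,\qquad|A|\le|D^2f|\le8^3|A|.
\end{equation}
Moreover, $f\to\gamma$ uniformly as $y\to\infty$, because $u$ is bounded on
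each of the compact sets $\{x^1\ge\gamma+\varepsilon\}\cap(Q\times I)$.

Apply Theorem~\ref{thm interior} to $f$ on the balls of radius $\rho$
around $(\hat x,y)=(0,h)$, for $h>a+\rho$. If $t_0>0$, part (i) bounds all
spatial derivatives of $f$ on the balls of half the radius, for $t$ near
$t_0$ and uniformly in $h$. By interpolation,
$f(\hat x,y+h,t_0)\to\gamma(\hat x,t_0)$ in $C^\infty_{\mathrm{loc}}$ on
$\{|\hat x|<\rho/2\}\times\R$. If $t_0=0$, part (ii) applies by
\eqref{eq f}, and it bounds $|D^2f|$ on the same balls uniformly in $h$.
Finitely many of these smaller neighborhoods of points $(x_0,t_0)$ cover
$\{d=0\}$, and hence cover some $U_\delta$. This proves (a) and bounds
$|A|$ on $U_\delta$ for small $\delta$.

Do this for every end. Over a closed ball $B\subset\R^n$, what remains is
contained in
\[
\{(x,t)\in\Omega:x\in B,\ t\le T,\ \dist(x,\partial\Omega_t)\ge\delta\}
\]
for some $\delta>0$. This set is compact by Lemma~\ref{lem domain}, so
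$|A|$ and $|u|$ are bounded on it. This proves (b). If $\Omega_0$ is
bounded, the same lemma provides one ball $B$ that contains every
$\Omega_t$, and the last assertion follows.
\end{proof}

\subsection{Transversality of the ends}\label{sec transversal}

We fix an upward end and start at time zero. The next lemma is the
classical inequality $|\varphi'|^2\le C\varphi$ for a positive function
with bounded second derivative, applied to $d$.

\begin{lem}\label{lem initial}
On $M_0$ we have $w\to1$ uniformly as $d\to0$.
\end{lem}

\begin{proof}
Let $p\in M_0$ with $0<d(p)\le\min\{\delta_0/2,\delta_0^2/4\}$. Let $c$ be
a unit speed geodesic of the complete hypersurface $M_0$ with $c(0)=p$ and
$\langle c'(0),\nabla d\rangle=-|\nabla d|$. As a curve in $\R^{n+1}$, it
satisfies $|c''|\le\sup_{M_0}|A|$. Since $M_0$ does not meet $\{d=0\}$, the
curve stays in $\{0<d\le\delta_0\}$ for $0\le s\le\delta_0/2$. For these
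$s$, Taylor's formula gives
\[
0<d(c(s))\le d(p)-s\,|\nabla d|(p)+C_0s^2
\]
with $C_0$ independent of $p$. Taking $s=\sqrt{d(p)}$, we find
$1-w^2=|\nabla d|^2\le(1+C_0)^2d$. So $|w|\to1$.

It follows that $w=-\theta\,\langle Du,Dd\rangle$ has a constant sign on
each short normal segment issuing from $\Gamma_0$. Along such a segment $u$
comes down from $+\infty$, so the sign is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop transversal}]
For $t>0$ we know nothing yet about the sign of $w$ at any height, so $w$
alone has no usable boundary values. We do know that $\theta>0$. The test
function therefore passes from $w$ in the middle of a horizontal slab to
$\theta$ on its two faces.

Below, $C$ denotes positive constants that depend only on $n$ and on bounds
for the derivatives of $d$ on $\{|d|\le\delta_0\}$. They do not depend on
the parameters $K$, $\delta$, and $h$.

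\medskip\noindent\textbf{The test function.}
Let $K>0$, to be fixed at the end, and put $N\coloneqq2K+1$ and
$R\coloneqq4\exp(NT)$. By Lemma~\ref{lem initial} there is a positive
$\delta\le\min\{\delta_0,\frac14,\frac1K\}$ such that $w\ge\frac34$ on
$U_\delta\cap\{t=0\}$. On $U_\delta$ we set
\[
r\coloneqq\tfrac12+Kd^2,\qquad g\coloneqq w-r .
\]
Because of $Kd\le1$ and \eqref{eq gradients},
\begin{equation}\label{eq g}
\tfrac12\le r\le\tfrac34,\qquad|g|\le2,\qquad|\nabla g|\le|A|+C .
\end{equation}
Let $h>b\coloneqq\max_{\{d=\delta\}}u+\frac\pi2R$. Since $u\to\infty$ as
$d\to0$, the set
\[
S\coloneqq\{(x,t)\in U_\delta:|u(x,t)-h|\le\tfrac\pi2R\}
\]
is compact, and it does not meet $\{d=\delta\}$. On the part of the flow
over $S$ we define the continuous functions
\[
\psi\coloneqq R\exp(-Nt)\cos\frac{y-h}{R}\ge0,\qquad
F\coloneqq\theta+\psi g .
\]
Note that $\psi'\coloneqq\partial_y\psi$ satisfies $|\psi'|\le1$.

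We claim that $F>0$ on $S$. This implies the proposition. Indeed, given a
point of $U_\delta$ with $u>b$, take $h$ to be its height. Then $\psi\ge4$
at that point, and hence $w>r-\theta/\psi\ge\frac14$. Finally, $u>b$ holds
on $U_{\delta_1}$ if $\delta_1$ is small.

\medskip\noindent\textbf{The first zero.}
We have $F\ge\theta>0$ where $t=0$, and $F=\theta>0$ where
$|y-h|=\frac\pi2R$. If the claim fails, then $F$ has a first zero in time,
and it lies at a point with $t>0$, $0<d<\delta$, and $\psi>0$. All further
computations take place at this point. There
\begin{equation}\label{eq zero}
LF\le0,\qquad\nabla\theta=-\psi\nabla g-g\,\psi'\nabla y,\qquad
0<\theta=\psi\,(r-w)\le2\psi .
\end{equation}
By \eqref{eq evolution} we have $L\theta=|A|^2\theta$, $Ly=0$, and
$|Ld|+|L(Dd)|\le C$. The product and chain rules give
\begin{equation}\label{eq L}
\begin{aligned}
Lw&=|A|^2w+\langle\nu,L(Dd)\rangle-2\langle\nabla\nu,\nabla Dd\rangle
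   \ge|A|^2w-C(1+|A|),\\
Lr&=2Kd\,Ld-2K|\nabla d|^2\le C-2K(1-w^2),\\
L\psi&=-N\psi+R^{-2}|\nabla y|^2\psi\le-2K\psi .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{The cross term.}
The expression $LF$ also contains
$\langle\nabla\psi,\nabla g\rangle=\psi'\langle\nabla y,\nabla g\rangle$.
We show that this term, like all the others, carries a factor $\psi$. By
\eqref{eq gradients}, the symmetry of $A$, and $D^2d(e_{n+1},\cdot)=0$,
\[
\langle\nabla y,\nabla w\rangle
=A(\nabla y,\nabla d)+D^2d(e_{n+1}-\theta\nu,\nu)
=\langle\nabla\theta,\nabla d\rangle-\theta\,D^2d(\nu,\nu).
\]
Insert $\nabla\theta$ from \eqref{eq zero}, subtract
$\langle\nabla y,\nabla r\rangle=2Kd\,\langle\nabla y,\nabla d\rangle$, and
use \eqref{eq angles}. The result is
\[
\langle\nabla y,\nabla g\rangle
=-\psi\,\langle\nabla g,\nabla d\rangle
+\theta\,\big(g\,\psi'w-D^2d(\nu,\nu)+2Kd\,w\big).
\]
With \eqref{eq g} and $\theta\le2\psi$ we conclude that
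\begin{equation}\label{eq cross}
|\langle\nabla\psi,\nabla g\rangle|\le C\psi\,(1+|A|).
\end{equation}

\medskip\noindent\textbf{The contradiction.}
Combining \eqref{eq zero}, \eqref{eq L}, and \eqref{eq cross}, and noting
that $g<0$, we obtain
\begin{align*}
0\ge LF&=|A|^2\theta+\psi\,Lg+g\,L\psi-2\langle\nabla\psi,\nabla g\rangle\\
&\ge\psi\,\Big[r|A|^2-C(1+|A|)+2K\big((1-w^2)+(r-w)\big)\Big].
\end{align*}
Since $r\ge\frac12$, we have $r|A|^2-C(1+|A|)\ge-C_*$, where
$C_*\coloneqq C+C^2/2$ does not depend on $K$. Both $1-w^2$ and $r-w$ are
nonnegative. If $w\ge0$, then $w<r\le\frac34$ gives $1-w^2\ge\frac7{16}$.
If $w<0$, then $r-w\ge\frac12$. In either case $0\ge-C_*+\frac78K$, which
is false for $K\coloneqq2C_*$. This proves the claim.
\end{proof}

\begin{rem*}
The curvature bound for $M_0$ enters Theorem~\ref{thm main}\,(a) only
through Lemma~\ref{lem initial}. So an upward end is smoothly asymptotic to
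its cylinder for $0<t\le T$ whenever $u(\cdot,0)$ is $C^2$ and
$w\ge\frac34$ near $\Gamma_0$ at time zero, even if the initial curvature
is unbounded.
\end{rem*}

\appendix

\section{Interior estimates up to the initial time}\label{sec initial}

\begin{proof}[Proof of Theorem~\ref{thm interior}\,(ii)]
Let $z_0\in B_{\rho/2}$, and let $\ell$ be the affine function tangent to
$f(\cdot,0)$ at $z_0$. Then $\varphi\coloneqq f-\ell$ solves the linear
equation $\partial_t\varphi=a^{ij}\varphi_{ij}$, where $a^{ij}=a^{ij}(Df)$
are the coefficients in \eqref{eq mcf}. The function
$q\coloneqq|z-z_0|^2+2nt$ is a supersolution of this equation, and
$|\varphi|\le Cq$ holds on the parabolic boundary. Hence $|\varphi|\le Cq$
everywhere.

Times $t\ge\rho^2/4$ are covered by (i). For $0<s^2\le\min\{\tau,\rho^2/4\}$
consider, on $\overline B_1\times[0,1]$,
\[
\tilde f(z,t)\coloneqq\frac{f(z_0+sz,s^2t)-f(z_0,0)}{s},\qquad
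\tilde\varphi(z,t)\coloneqq\frac{\varphi(z_0+sz,s^2t)}{s}.
\]
Then $|\tilde\varphi|\le Cs$, and $\tilde f$ is a solution of
\eqref{eq mcf} with $|\tilde f|\le C$. By (i) and \eqref{eq mcf}, the
equation $\partial_t\tilde\varphi=a^{ij}(D\tilde f)\tilde\varphi_{ij}$ is
uniformly parabolic on $B_{1/2}\times[\frac12,1]$, with coefficients
bounded in $C^1$. The interior Schauder estimate for linear equations
\cite[Chapter~IV]{Lie} gives
$|D\tilde\varphi|+|D^2\tilde\varphi|\le C\sup|\tilde\varphi|\le Cs$ at
$(0,1)$. This says that $|Df(z_0,s^2)-Df(z_0,0)|\le Cs$ and
$|D^2f(z_0,s^2)|\le C$.
\end{proof}

\section{The domain away from its boundary}

The following lemma says that no piece of $\Omega_t$ appears or disappears
suddenly. It is a simple case of the avoidance property of shadow flows
studied in \cite{Mau1}.

\begin{lem}\label{lem domain}
Let $(\partial\Omega_t)_{0\le t\le T}$ be a smooth family of closed
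hypersurfaces. Then each connected component of
$W\coloneqq\{(x,t)\in\R^n\times[0,T]:x\notin\partial\Omega_t\}$ is either
contained in $\Omega$ or disjoint from it. In particular, $\Omega\cap W$ is
closed in $W$, and $\bigcup_{t\le T}\Omega_t$ is bounded if $\Omega_0$ is.
\end{lem}

\begin{proof}
Each point of $W$ has a neighborhood
$\overline B_\rho(x_0)\times J\subset W$, where $J$ is an interval shorter
than $\rho^2/(2n)$. For $t\in J$, the ball $\overline B_\rho(x_0)$ is
either contained in $\Omega_t$ or disjoint from it. It suffices to show
that the same case occurs at any two times $s<t$ in $J$.

Let the closed balls of radius $\rho$ in $\R^{n+1}$ with centers on
$\{x_0\}\times\R$ shrink by mean curvature from time $s$ on. They survive
beyond time $t$. By the avoidance principle, those that miss $M_s$ continue
to miss the flow. If $\overline B_\rho(x_0)\cap\Omega_s=\emptyset$, all of
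them miss $M_s$, and so $x_0\notin\Omega_t$. If
$\overline B_\rho(x_0)\subset\Omega_s$, a very high and a very low one miss
$M_s$. The continuous function $\overline u(x_0,\cdot)$ then stays between
the heights of their centers, and so $x_0\in\Omega_t$.
\end{proof}

\end{document}
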